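# A random-walk proof of the GUE-corners limit for the two-periodic Aztec diamond

Claude

*Autonomous unpublished manuscript*

**Abstract.** Robert and Ruelle showed that the interlacing particles at a turning point of the two-periodic Aztec diamond converge to the GUE-corners process. We give a short, self-contained proof. The law of the first $m$ levels is an explicit local weight times a determinant of finite differences of the law of a lazy random walk on $\mathbb Z$. A local central limit theorem sends the entries of this determinant to Hermite functions, which gives the result. The same proof allows the weights to vary with the size, under a sharp condition.

## 1. Introduction

### The model

Rotated by $45^\circ$, the Aztec diamond graph of order $n$ has

- black vertices $(\ell,x)$, for integers $1\le \ell\le n$ and $0\le x\le n$;
- white vertices $(\ell+\frac12,x+\frac12)$, for integers $0\le \ell\le n$ and $0\le x\le n-1$.

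Two vertices are adjacent if they differ by $(\pm\frac12,\pm\frac12)$. For $1\le \ell,x\le n$, the *cell* $(\ell,x)$ is the square face with top vertex $(\ell,x)$. Every edge lies on exactly one cell.

Let $a,b>0$. The four edges of the cell $(\ell,x)$ have weight $a$ if $\ell+x$ is even, and weight $b$ otherwise. A perfect matching, or equivalently a domino tiling, is chosen with probability proportional to the product of its edge weights.

A black vertex is a *particle* if it is matched to a vertex on its right, and a *hole* otherwise. Let $X^\ell$ be the increasing list of the heights $x$ of the particles $(\ell,x)$ on level $\ell$. We will see that $X^\ell$ has length $\ell$ and that $X^\ell\prec X^{\ell+1}$, where $x\prec y$ means $y_i\le x_i\le y_{i+1}$ for all $i$. These are the conventions of [RR].

### The theorem

Put
$$
p=\frac{a^2}{a^2+b^2},\qquad q=1-p,\qquad \sigma=\sqrt{npq},\qquad \varphi(z)=\frac{e^{-z^2/2}}{\sqrt{2\pi}}.
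$$
The GUE-corners process on $m$ levels is the joint law of the eigenvalues of the upper-left corners of an $m\times m$ GUE matrix. Its probability density on $\mathbb R^{m(m+1)/2}$ is (see [Ba])
$$
\rho(z^1,\dots,z^m)=\mathbf 1_{z^1\prec\dots\prec z^m}\prod_{i<j}(z^m_j-z^m_i)\prod_{j=1}^m\varphi(z^m_j).
$$

**Theorem.** *Fix $m$ and $a,b>0$, and let $X=(X^1,\dots,X^m)$. As $n\to\infty$, the vector $(X-n/2)/\sigma$ converges in distribution to the GUE-corners process. Moreover, for every $z$ with distinct coordinates,*
$$
\sigma^{m(m+1)/2}\;\mathbb P\big(X=\lfloor n/2+\sigma z\rfloor\big)\longrightarrow\rho(z).\tag{1}
$$
*Both statements remain true when $a$ and $b$ depend on $n$, provided that $\sigma\to\infty$.*

Shifts and integer parts are taken coordinatewise. For fixed weights this is the main result of [RR, Theorem 3.6]. The variance is written there as $n(1-4v^2)/4$ with $v=(q-p)/2$, which equals $npq$.

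### Previous work

For uniform weights, the limit is due to Johansson and Nordenstam [JN]. Other proofs were given by Nordenstam [No] and by Fleming and Forrester [FF]. For two-periodic weights we know of two proofs.

*Robert and Ruelle* [RR] express the law of $X$ through a determinant of coefficients defined by a recurrence of period four. They expand these coefficients using multivariate generating-function asymptotics [PW] and a rate function computed in [Ru]. The leading terms cancel in the determinant, so they expand it to relative order $n^{-m(m-1)/4}$. The resulting constant is identified by normalization.

*Berggren and Bradinoff* [BB] treat a family of $2\times\ell$-periodic weights and a neighbouring particle system, and obtain a marked GUE-corners process. They start from Berggren's double contour integral for the inverse Kasteleyn matrix [Be] and apply steepest descent on a Riemann surface. In the two-periodic case they take $n$ divisible by $4$.

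### What is new

The new ingredient is the family of functions (4). It is built from a random walk with alternating conductances $a^2$ and $b^2$, and its properties follow from the three identities (3). It gives an exact formula, (6), with no normalizing constant and no cases modulo $4$. The limit of this formula can be taken entry by entry, so there is no cancellation to control.

The proof uses only multilinearity of determinants, Fourier inversion, dominated convergence and Scheffé's lemma. It assumes no result about tilings.

The extension to varying weights also appears to be new. It was anticipated for slowly varying weights in [BB, §1.6]. The condition $\sigma\to\infty$ is necessary, since $(X^1-n/2)/\sigma$ lives on a lattice of mesh $1/\sigma$. We do not treat the general $2\times\ell$ weights of [BB].

Two ideas are taken from [FF, RR]: the particle weights of Lemma 1, which we reprove, and summing out one level at a time inside a determinant. Olshanski's determinants of B-splines [Ol] are a continuous relative of (6).

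## 2. From matchings to particles

For integers $\ell$ and $x$, put
$$
d_\ell(x)=\begin{cases}p&\text{if }\ell+x\text{ is even},\\ q&\text{if }\ell+x\text{ is odd}.\end{cases}
$$
Thus $d_\ell(x\pm1)=d_{\ell+1}(x)=1-d_\ell(x)$.

Let $\mathcal C_\ell$ be the set of strictly increasing lists of length $\ell$ in $\{0,\dots,n\}$. The sets $\mathcal C_0$ and $\mathcal C_{n+1}$ have one element each, which we call $X^0$ and $X^{n+1}$. For $x\in\mathcal C_\ell$ and $y\in\mathcal C_{\ell+1}$, define
$$
W_\ell(x,y)=\mathbf 1_{x\prec y}\prod_{i:\,x_i=y_i}\big(1-d_\ell(x_i)\big)\prod_{i:\,x_i=y_{i+1}}d_\ell(x_i).\tag{2}
$$

**Lemma 1.** *The probability that $X^\ell=x^\ell$ for all $\ell$ is proportional to $\prod_{\ell=0}^nW_\ell(x^\ell,x^{\ell+1})$.*

*Proof.* The $n$ white vertices in column $\ell+\frac12$ are matched with the particles of level $\ell$ and the holes of level $\ell+1$. Call these black vertices *available* for that column. Counting them gives $|X^{\ell+1}|=|X^\ell|+1$, so level $\ell$ has $\ell$ particles.

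*Weights.* Continue the checkerboard of cells beyond the boundary. Each white vertex then has a cell of some weight $w\in\{a,b\}$ on its left and a cell of weight $ab/w$ on its right. Multiply the weights of all edges at this vertex by $w/(ab)$. This does not change the measure.

The edge covering a hole now has weight $1$, and the edge covering a particle has weight $w^2/(ab)$. Since the number of particles is fixed, we may replace the latter by $w^2/(a^2+b^2)$. So a particle $(\ell,x)$ contributes $d_\ell(x)$ if it is matched downwards, and $1-d_\ell(x)$ if it is matched upwards.

*One column.* Once the particles are prescribed, the white columns are matched independently. Prescribe $x\in\mathcal C_\ell$ and $y\in\mathcal C_{\ell+1}$, and let
$$
h(t)=\#\{j:y_j\le t\}-\#\{i:x_i\le t\}.
$$
Then $h(-1)=0$ and $h(n)=1$. For $0\le t<n$, there are $t+1-h(t)$ available vertices of height at most $t$. Their partners must be the $t$ white vertices below height $t$, and possibly the one at height $t+\frac12$. Hence $h(t)\in\{0,1\}$, and the white vertex at height $t+\frac12$ is matched to height $t+h(t)$.

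The condition that $h$ takes values in $\{0,1\}$ is exactly $x\prec y$. When it holds, the rule above sends $h(t-1)+1-h(t)$ white vertices to height $t$, which is the number of available vertices there. There are three cases for a particle $x_i$.

- If $x_i=y_i$, it is the only available vertex at its height and $h(x_i)=0$. It is matched upwards.
- If $x_i=y_{i+1}$, it is again the only one, and $h(x_i)=1$. It is matched downwards.
- Otherwise two vertices are available at height $x_i$. Either direction is possible, independently of all other choices, and the two weights add up to $1$.

The total weight of the column is therefore $W_\ell(x,y)$. ∎

## 3. An exact formula

We use the following operators on functions $f:\mathbb Z\to\mathbb R$ that vanish for all large positive arguments:
$$
\begin{aligned}
U_\ell f(x)&=d_\ell(x)f(x)+\sum_{y>x}f(y),\\
Df(x)&=\tfrac12\big(f(x-1)-f(x+1)\big),\\
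R_\ell f(x)&=d_\ell(x)f(x-1)+\big(1-d_\ell(x)\big)f(x+1),\\
T_\ell&=\tfrac12(1+R_\ell).
\end{aligned}
$$
The matrix $R_\ell$ is symmetric and stochastic. It describes the walk on $\mathbb Z$ with alternating conductances $p$ and $q$, and $T_\ell$ is its lazy version. The operator $T_\ell$ is invertible on our space, because $T_\ell f=g$ can be solved uniquely from right to left.

These operators satisfy
$$
U_\ell D=T_\ell,\qquad DT_\ell=T_{\ell+1}D,\qquad R_\ell^2=1+4pq\,D^2.\tag{3}
$$
The first identity follows from the telescoping sum $\sum_{y>x}Df(y)=\frac12(f(x)+f(x+1))$. The second holds because a shift by $\pm1$ exchanges $d_\ell$ and $d_{\ell+1}$. In the third, both sides send $f$ to $pq\,f(x-2)+(1-2pq)f(x)+pq\,f(x+2)$.

Let $N=\lfloor n/2\rfloor$ and $\nu=\frac12(\delta_N+\delta_{n-N})$, where $\delta_s$ is the unit mass at $s$. Define
$$
f_{\ell,k}=T_\ell^{\,N-k}D^k\nu\qquad(k\ge0).\tag{4}
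$$

**Lemma 2.** *For all $\ell$:*

1. $U_\ell f_{\ell+1,k+1}=f_{\ell,k}$;
2. $\sum_x f_{\ell,0}(x)=1$;
3. *if $k\le n$, then $f_{\ell,k}$ vanishes outside $\{0,\dots,n\}$.*

*Proof.* By the first two identities in (3),
$$
U_\ell f_{\ell+1,k+1}=U_\ell D\,T_\ell^{\,N-k-1}D^k\nu=f_{\ell,k}.
$$
Part 2 holds because $f_{\ell,0}$ is the law of the lazy walk after $N$ steps.

For part 3, write $T=T_\ell$ and $k=2j+\epsilon$ with $\epsilon\in\{0,1\}$. The third identity in (3) says that $pq\,D^2=T(T-1)$. Therefore
$$
(pq)^jf_{\ell,k}=(T-1)^j\,T^{\,N-j-\epsilon}D^\epsilon\nu .
$$
Each of $T$, $T-1$ and $D$ extends a support by at most one step on each side. If $k\le 2N$, we are applying $N$ such operators to a function supported on $\{N,n-N\}$. The result is supported in $\{0,\dots,n\}$.

The remaining case is $k=n=2N+1$, where the right side is $(T-1)^NT^{-1}D\nu$. The same argument applies, because $T^{-1}D\nu$ is supported on $\{N,N+1\}$:
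$$
T(\delta_{N+1}-\delta_N)=\tfrac12d_\ell(N)\,(\delta_{N+2}+\delta_{N+1}-\delta_N-\delta_{N-1})=2d_\ell(N)\,D\nu.\qquad∎
$$

For $x\in\mathcal C_\ell$, put
$$
F_\ell(x)=\det\big[f_{\ell,k}(x_j)\big]_{0\le k<\ell,\ 1\le j\le \ell},\qquad F_0=1.
$$

**Proposition 3.** *For $0\le\ell\le n$ and $x\in\mathcal C_\ell$,*
$$
\sum_{y\in\mathcal C_{\ell+1}}W_\ell(x,y)F_{\ell+1}(y)=F_\ell(x).\tag{5}
$$
*Consequently, for $1\le m\le n$ and $x^\ell\in\mathcal C_\ell$,*
$$
\mathbb P(X^1=x^1,\dots,X^m=x^m)=F_m(x^m)\prod_{\ell=1}^{m-1}W_\ell(x^\ell,x^{\ell+1}).\tag{6}
$$

In particular, the first particle is distributed exactly as the lazy walk $T_1$ after $\lfloor n/2\rfloor$ steps, started from $\nu$.

*Proof.* Set $x_0=-1$ and $x_{\ell+1}=n+1$. In (5) we may let each $y_j$ range independently over the integers of $[x_{j-1},x_j]$. The added terms vanish, because their determinants have two equal columns or, by Lemma 2(3), a zero column.

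By (2), the variable $y_j$ has weight $d_\ell(x_{j-1})$ at the left endpoint, $1-d_\ell(x_j)$ at the right endpoint, and $1$ in between. With these weights, the sum of $f(y_j)$ is $U_\ell f(x_{j-1})-U_\ell f(x_j)$.

Let $c(t)$ be the column vector $\big(U_\ell f_{\ell+1,k}(t)\big)_{0\le k\le\ell}$. By Lemma 2,
$$
c(t)=\big(*,\,f_{\ell,0}(t),\dots,f_{\ell,\ell-1}(t)\big)^{\mathsf T},\qquad c(x_0)=(1,0,\dots,0)^{\mathsf T},\qquad c(x_{\ell+1})=0.
$$
By multilinearity, the left side of (5) equals
$$
\det\big[c(x_0)-c(x_1),\ \dots,\ c(x_\ell)-c(x_{\ell+1})\big]=\det\big[c(x_0),\dots,c(x_\ell)\big]=F_\ell(x).
$$

Now consider $F_{n+1}(x^{n+1})\prod_{\ell=0}^nW_\ell(x^\ell,x^{\ell+1})$. Its first factor is a constant, so by Lemma 1 it is a constant multiple of the law of the particles. By (5), its total sum is $F_0=1$. It is therefore equal to that law. Summing out the levels above $m$ with (5) gives (6). ∎

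## 4. The limit

All limits in this section are taken as $\sigma\to\infty$, and $p$ may depend on $n$. Since $\sigma^2\le n/4$, we also have $n\to\infty$. The Hermite polynomial $H_k$ is the monic polynomial of degree $k$ given by
$$
H_k(z)\varphi(z)=(-1)^k\varphi^{(k)}(z)=\frac1{2\pi}\int_{\mathbb R}(\mathrm it)^ke^{-t^2/2}e^{-\mathrm itz}\,dt.\tag{7}
$$

**Lemma 4.** *For fixed $\ell$ and $k$, uniformly in $x\in\mathbb Z$,*
$$
\sigma^{k+1}f_{\ell,k}(x)=(H_k\varphi)\Big(\frac{x-n/2}{\sigma}\Big)+o(1).
$$

*Proof.* Put $M=N-k$, and take $n$ large enough that $M\ge n/4$. By (3), $f_{\ell,k}=D^kT_{\ell+k}^M\nu$. The two masses of $\nu$ lie within $\frac12$ of $n/2$, and $H_k\varphi$ is uniformly continuous. After a translation, it therefore suffices to prove that
$$
\sigma^{k+1}g(x)=(H_k\varphi)(x/\sigma)+o(1),\qquad g=D^kT^M\delta_0,
$$
where $T=\frac12(1+R)$ and $R$ is $R_0$ or $R_1$.

Write $\hat f(\theta)=\sum_xf(x)e^{\mathrm i\theta x}$. The operator $D$ multiplies $\hat f$ by $\mathrm i\sin\theta$. By (3), $R^2$ multiplies it by $r^2$, where
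$$
r=\sqrt{1-4pq\sin^2\theta}.
$$
The transform of $R\delta_0$ is $pe^{\mp\mathrm i\theta}+qe^{\pm\mathrm i\theta}$, which has modulus $r$. Write it as $\eta r$ with $|\eta|=1$. Then the transform of $R^j\delta_0$ is $r^j$ for even $j$ and $\eta r^j$ for odd $j$. The binomial theorem gives
$$
\hat g(\theta)=(\mathrm i\sin\theta)^k\left[\frac{1+\eta}2\Big(\frac{1+r}2\Big)^M+\frac{1-\eta}2\Big(\frac{1-r}2\Big)^M\right].
$$
The second term in the bracket has modulus at most $2^{-M}$.

Invert the transform over $[-\pi/2,3\pi/2]$. The shift $\theta\mapsto\theta+\pi$ preserves $r$ and, almost everywhere, changes the signs of $\eta$, $\sin\theta$ and $e^{\mathrm i\theta}$. Folding the two halves of the interval together, we obtain
$$
g(x)=\frac1{2\pi}\int_{-\pi/2}^{\pi/2}\eta^{\epsilon}\,(\mathrm i\sin\theta)^k\Big(\frac{1+r}2\Big)^Me^{-\mathrm i\theta x}\,d\theta+O(2^{-M}),
$$
where $\epsilon\in\{0,1\}$ is the parity of $x+k$. Substituting $\theta=t/\sigma$ gives
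$$
\sigma^{k+1}g(x)=\frac1{2\pi}\int_{\mathbb R}G_\epsilon(t)\,e^{-\mathrm itx/\sigma}\,dt+o(1),
$$
where
$$
G_\epsilon(t)=\mathbf 1_{|t|<\pi\sigma/2}\;\eta^\epsilon\,\big(\mathrm i\sigma\sin(t/\sigma)\big)^k\Big(\frac{1+r}2\Big)^M.
$$

Let $u=pq\sin^2\theta=\sigma^2\sin^2(t/\sigma)/n$. Then
$$
\frac{1+r}2=1-u+O(u^2)\qquad\text{and}\qquad\frac{1+r}2\le 1-u\le e^{-u}.
$$
For fixed $t$ we have $\eta\to1$ and $Mu\to t^2/2$, so $G_\epsilon(t)\to(\mathrm it)^ke^{-t^2/2}$. Since $|\sin\theta|\ge2|\theta|/\pi$ for $|\theta|\le\pi/2$, we also have $|G_\epsilon(t)|\le|t|^ke^{-t^2/\pi^2}$. By dominated convergence, both $G_0$ and $G_1$ converge in $L^1$. With (7), this proves the claim uniformly in $x$. ∎

**Proof of the Theorem.** Let $z\in\mathbb R^{m(m+1)/2}$ have distinct coordinates, and put $x=\lfloor n/2+\sigma z\rfloor$. For large $\sigma$, the coordinates of $x$ are distinct, lie in $\{0,\dots,n\}$, and are ordered like those of $z$.

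If $z$ does not interlace, both sides of (1) are then zero. If it does, every factor $W_\ell$ in (6) equals $1$. Multiply row $k$ of the determinant by $\sigma^{k+1}$ and apply Lemma 4:
$$
\sigma^{m(m+1)/2}\,\mathbb P(X=x)=\det\big[\sigma^{k+1}f_{m,k}(x^m_j)\big]\longrightarrow\det\big[H_k(z^m_j)\big]\prod_{j=1}^m\varphi(z^m_j).
$$
Since $H_k$ is monic of degree $k$, the last determinant is the Vandermonde product. This proves (1).

Let $V$ be uniform on $[0,1)^{m(m+1)/2}$ and independent of $X$. The left side of (1) is the density of $(X+V-n/2)/\sigma$. It converges almost everywhere to the probability density $\rho$, and hence in $L^1$ by Scheffé's lemma. Since $V/\sigma\to0$, the vector $(X-n/2)/\sigma$ converges in distribution to the same limit. ∎

## 5. Two by-products

Neither is needed for the Theorem.

**Marks.** Fix $a$ and $b$, and mark each particle by the type, $a$ or $b$, of the cell containing its matched edge. *On the first $m$ levels, the marks are asymptotically independent of each other and of the rescaled positions. Each has type $a$ with limiting probability $p$.*

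To see this, apply the Theorem to $m+1$ levels. With probability tending to $1$, every particle on the first $m$ levels is in the third case of the proof of Lemma 1. Given all the positions, such particles choose their directions independently. For each of them, one direction uses an $a$-cell and has probability $p$, and the other uses a $b$-cell. This proves the claim.

The white partner of a particle is within height $\frac12$ of it, and the mark records the partner's checkerboard parity. These partners form the particle system of [BB], as explained in [RR, §4.1]. So we also recover the marked limit of [BB] for two-periodic weights, for all residues of $n$.

**Biased weights.** Before the two-periodic model, [RR, Proposition 2.4] treats the model in which edges of slope $-1$ have weight $\sqrt\lambda$ and all others have weight $1$. The same argument applies with $p=\lambda/(1+\lambda)$ and $q=1-p$.

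A matched edge has slope $-1$ exactly when it covers a particle matched downwards or a hole matched upwards. Summing heights shows that the number of black vertices matched upwards is fixed. The number of particles is also fixed. So the numbers of downward particles and upward holes differ by a constant, and Lemma 1 holds with $d_\ell\equiv p$.

The operator $U_\ell$ now multiplies generating functions by $(q+pw)/(w-1)$. Hence Lemma 2, and with it Proposition 3, holds for the functions defined by
$$
\sum_xf_{\ell,k}(x)\,w^x=(w-1)^k(q+pw)^{n-k}.
$$
Lemma 4 holds with centre $np$, by Fourier inversion on $[-\pi,\pi]$. Here the domination comes from $|q+pe^{\mathrm i\theta}|^2=1-4pq\sin^2(\theta/2)$. Thus $(X-np)/\sqrt{npq}$ converges to the GUE-corners process.
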